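\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\tX}{\tilde X}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\BKR}{\operatorname{BKR}}

\title[Hilbert schemes of elliptic surfaces via translations]{Hilbert schemes of elliptic surfaces: translations and the theorem of the square}
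\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    For an elliptic surface $X\to C$ with a section and integral fibers, Bai equipped $X^{[n]}\to C^{[n]}$ with a group scheme action and a Cohen-Macaulay Poincar\'e sheaf, and proved that they satisfy the theorem of the square.
    We give a short proof of these results in the same generality.
    The group scheme is a Weil restriction, and it acts by translating subschemes.
    Translations lift to the isospectral Hilbert scheme, where the theorem of the square is a tensor product of $n$ copies of the identity for $X$.
    We also recover $\delta$-regularity and the twisted equivalence for surfaces without a section.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All schemes are of finite type over $\mathbb C$.

The Jacobian of a smooth family of curves has a group law, a symmetric Poincar\'e bundle inducing a derived autoequivalence, and a compatibility between the two, the theorem of the square.
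One would like to keep these three structures when the fibers degenerate.

For compactified Jacobians of integral curves with planar singularities this was achieved by Arinkin \cite{arinkin}, and for reduced curves by Melo, Rapagnetta, and Viviani \cite{mrv}.
Group actions on Lagrangian fibrations have been constructed by Arinkin and Fedorov \cite{af} when the fibers are integral, and by de Cataldo, Kim, and Schnell \cite{dcks} without that assumption.
Bai \cite{bai} obtained all three structures for Hilbert schemes of elliptic surfaces, whose fibers can be non-reduced.
His later work \cite{bai2} contains a second proof of the theorem of the square when the surface is K3.
The purpose of this article is to give a simpler proof of the theorems of \cite{bai}, which we now state.

Let $\pi:X\to C$ be a smooth projective elliptic surface with integral fibers and a section $s$, and let $X^\circ$ be the smooth locus of $\pi$.
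Sending a subscheme to the image of its cycle defines
\[\pi^{[n]}:X^{[n]}\to X^{(n)}\to C^{(n)}=C^{[n]}.\]
Let $X^{[n],\pi}\subset X^{[n]}$ be the open set of subschemes $Z\subset X^\circ$ for which $\pi|_Z$ is a closed immersion.
We abbreviate
\[H=X^{[n]},\qquad G=X^{[n],\pi},\qquad B=C^{[n]}.\]

The first theorem provides the group action.
\begin{theorem}[Liouville theorem]\label{thm:action}
    The open set $G$ is a smooth commutative group scheme over $B$ with identity $s^{[n]}$, and its group law extends to an action $\mu:G\times_BH\to H$.
\end{theorem}
In \cite{bai}, $\mu$ is defined on closed points by tensoring Fourier-Mukai images of finite subschemes, and a study of the images of their ideal sheaves shows that it is algebraic.
We argue on $X$ itself.
A point of $G$ over a divisor $W\subset C$ is a section of $X^\circ$ over $W$.
Any point of $H$ over $W$ is a subscheme of $X\times_CW$, so that section can translate it.
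This works over any base scheme (Section \ref{s:action}).

The second theorem provides the Poincar\'e sheaf.
\begin{theorem}[Autoduality]\label{thm:dual}
    The fiber product $H\times_BH$ carries a maximal Cohen-Macaulay sheaf $\cP_n$ which is symmetric in the two factors and is the kernel of an exact autoequivalence of $D^b\Coh(H)$.
\end{theorem}
The equivalence is the one used by Bai, following Groechenig \cite{groechenig}, and $\cP_n$ is his $\cP_n^{\rm BKR}$.
It is built from the Poincar\'e sheaf of $X$ using the theorems of Bridgeland-King-Reid, Haiman, and Ploog, which we quote just as \cite{bai} does.
In Section \ref{s:kernel} we define $\cP_n$ by a formula.
One application of the acyclicity lemma then shows both that it is Cohen-Macaulay and that it is the kernel.

The third theorem relates the first two.
\begin{theorem}[Theorem of the square]\label{thm:square}
    The restriction $\cP_n^\circ$ of $\cP_n$ to $G\times_BH$ is a line bundle, and on $G\times_BH\times_BH$ we have
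    \[(\mu\times\id)^\ast\cP_n\cong\pr_{13}^\ast\cP_n^\circ\otimes\pr_{23}^\ast\cP_n.\]
\end{theorem}
This is where we gain the most.
The proof in \cite{bai} removes a subset of codimension two, establishes a seesaw principle using analytic moduli of simple sheaves, and computes the transforms of the remaining $S_n$-clusters case by case.
In Section \ref{s:square} we lift $\mu$ to the isospectral Hilbert scheme, multiply $n$ copies of the identity for $X$, and take invariants.
The isomorphism is obtained everywhere at once, without using the Cohen-Macaulay property or any derived equivalence.

Section \ref{s:twists} treats surfaces that need not have a section.
\begin{theorem}\label{thm:twist}
    Let $Y\to C$ be a smooth projective elliptic surface with integral fibers, and take $X\to C$ to be its compactified Jacobian.
    \begin{enumerate}
        \item The fibration $Y^{[n]}\to B$ is the Tate-Shafarevich twist of $H\to B$ by a $1$-cocycle $\Sigma$ of local sections of $G$.
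        \item For some $\alpha\in\operatorname{Br}(H)$, the local copies of $\cP_n$ glue to a $(1\boxtimes\alpha)$-twisted sheaf on $Y^{[n]}\times_BH$, which is the kernel of an exact equivalence
        \[D^b\Coh(Y^{[n]})\cong D^b\Coh(H,\alpha).\]
    \end{enumerate}
\end{theorem}
Our deduction of (2) from the theorem of the square follows Bai's.

Several other ingredients have precedents.
The space $G$ is a transverse Hilbert scheme in the sense of Atiyah and Hitchin \cite[Chapter 6]{ah}, see also \cite[\S5]{bielawski}, and realizing a Weil restriction inside a Hilbert scheme goes back to Grothendieck.
Our action is analogous to that of the regular centralizer for $\mathrm{GL}_n$ \cite{ngo}, with $X^\circ$ in place of $\mathbb G_m$.
Kernels are constructed on the isospectral Hilbert scheme by Arinkin \cite{arinkin}, who also uses a dimension count for the Cohen-Macaulay property and norms to identify the invertible part, and by Markman \cite{markman}.
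No result of \cite{bai} or \cite{bai2} is used in the proofs.

\section{The group scheme and its action}\label{s:action}
We first recall the case $n=1$.
On $X\times_CX$, set
\[\cP=\mathcal I_\Delta\otimes\pr_1^\ast\cO(s)\otimes\pr_2^\ast\cO(s)\otimes\pr_C^\ast s^\ast\cO(-s).\]
This sheaf is symmetric, and trivial along $X\times_Cs$.
The scheme $X\times_CX$ is a divisor in a smooth fourfold and $\Delta$ is a smooth surface, so $\cP$ has depth $3$ at each closed point of $X\times_CX$.
For a $C$-scheme $T$ we write $X_T=X\times_CT$, and for $x,y\in X(T)$ we write $\cP(x,y)$ for the ordinary pullback $(x,y)^\ast\cP$.
\begin{theorem}[{\cite[\S8]{ak}, \cite[Theorem 5.3]{bridgeland}}]\label{thm:surface}
    For every $C$-scheme $T$, the map $x\mapsto(x\times\id)^\ast\cP$ identifies $X(T)$ with the set of isomorphism classes of $T$-flat sheaves on $X_T$ that are trivial along $s$ and fiberwise torsion-free of rank $1$ and degree $0$.
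    The line bundles correspond to $X^\circ(T)$.
    The transform $\cF$ with kernel $\cP$ is an autoequivalence of $D^b\Coh(X)$.
\end{theorem}
Under tensor product, $X^\circ$ is therefore a commutative group scheme over $C$, with identity $s$, acting on $X$.
We write the action additively.
By its definition there is an isomorphism
\begin{equation}\label{eq:square1}
    \cP(a+x,y)\cong\cP(a,y)\otimes\cP(x,y)
\end{equation}
on $X^\circ\times_CX\times_CX$, where $a,x,y$ are the projections.
We fix one such isomorphism.
(The other common sign convention replaces $\cP(x,y)$ with $\cP(x,-y)$, and the proofs below apply to it unchanged.)

Now let $n$ be arbitrary.
Recall that $H$ is smooth and irreducible of dimension $2n$ \cite{fogarty}.
A $T$-point of $B$ is a relative effective divisor $W\subset C\times T$ of degree $n$, and $X_W$ is then a closed subscheme of $X\times T$.
The following is a form of the Cayley-Hamilton theorem.
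\begin{lemma}\label{lem:fitting}
    Let $Z\subset X\times T$ be a $T$-point of $H$, and let $W=\pi^{[n]}(Z)$.
    \begin{enumerate}
        \item The divisor $W$ depends only on the isomorphism class of $Z$ over $C\times T$.
        \item The scheme $Z$ is a closed subscheme of $X_W$.
        \item If $Z\to C\times T$ is a closed immersion, then its image is $W$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We claim that $W$ is defined by the zeroth Fitting ideal of the sheaf $\pi_\ast\cO_Z$ on $C\times T$.
    All three statements follow, since the Fitting ideal of a module annihilates it, and the Fitting ideal of $\cO/J$ is $J$.

    Fitting ideals and finite pushforwards commute with base change, so we may take $T=H$.
    Then $\pi_\ast\cO_Z$ is Cohen-Macaulay of codimension $1$ on the smooth variety $C\times H$.
    Locally it is the cokernel of a square matrix, whose determinant generates the Fitting ideal.
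    On a closed fiber $C\times\{Z\}$, the order of this determinant at $c$ is the length of the part of $Z$ lying over $c$.
    Hence the Fitting ideal defines a relative divisor, whose classifying map $H\to B$ agrees with $\pi^{[n]}$ on closed points.
    As $H$ is reduced, the two maps are equal.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:action}]
    Let $T$ be a $B$-scheme, with divisor $W\subset C\times T$.
    By Nakayama's lemma, a point $Z\in H(T)$ over $W$ lies in $G(T)$ exactly when $Z\subset X^\circ\times T$ and $Z\to C\times T$ is a closed immersion.
    By Lemma \ref{lem:fitting}(3), taking graphs therefore gives a natural bijection
    \begin{equation}\label{eq:weil}
        G(T)=X^\circ(W)=\operatorname{Hom}_C(W,X^\circ).
    \end{equation}
    In other words, $G$ is the Weil restriction of $X^\circ$ along the universal divisor.
    So it is a commutative group scheme with identity $s^{[n]}$.
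    It is smooth over $B$ by the infinitesimal lifting criterion, because $X^\circ\to C$ is smooth and $W$ is affine whenever $T$ is.

    An element $g\in X^\circ(W)$ defines a translation $\tau_g$, which is an automorphism of $X_W$ over $W$.
    For $Z\in H(T)$ over $W$, Lemma \ref{lem:fitting}(2) allows us to set
    \[\mu(g,Z)=\tau_g(Z)\subset X_W\subset X\times T.\]
    This closed subscheme is isomorphic to $Z$ over $C\times T$.
    So it is finite flat of degree $n$ over $T$, and it lies over $W$ by Lemma \ref{lem:fitting}(1).
    The construction is functorial in $T$, and is an action because $g\mapsto\tau_g$ is a homomorphism.
    It extends the group law since $\tau_g$ carries the graph of $h$ to the graph of $g+h$.
\end{proof}
\begin{remark}\label{rem:generic}
    Over a reduced divisor $c_1+\cdots+c_n$ with every $X_{c_i}$ smooth, both $G$ and $H$ have fiber $\prod X_{c_i}$, and $\mu$ is addition.
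    These fibers are dense in the reduced scheme $G\times_BH$, so this determines $\mu$.
    In particular, $\mu$ is the action of \cite{bai}.
\end{remark}
\begin{remark}
    One can also read off from \eqref{eq:weil} that the action is $\delta$-regular in the sense of \cite{ngo}.
    For $W=\sum n_jc_j$ with the $c_j$ distinct, evaluation $G_W\to\prod X^\circ_{c_j}$ is surjective, and its kernel is an iterated extension of copies of $\mathbb G_a$.
    So $G_W$ is connected of dimension $n$, and its abelian quotient is the product of those $X_{c_j}$ that are smooth.
    As $\pi$ has finitely many singular fibers, the locus in $B$ where the affine part has dimension at least $\delta$ has dimension at most $n-\delta$.

    If $g$ fixes $Z$, then translation by $g(c_j)$ preserves the nonempty finite set $Z\cap X_{c_j}$.
    Hence stabilizers have finite image in the abelian quotient, and are affine.
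    Finally, the Tate module is polarizable, as it is for any smooth quasi-projective commutative group scheme with connected fibers \cite{ancona}.
\end{remark}

\section{The isospectral Hilbert scheme and the Poincar\'e sheaf}\label{s:kernel}
The isospectral Hilbert scheme is $\tX=(H\times_{X^{(n)}}X^n)_{\rm red}$, with projections
\[\begin{tikzcd}
    H&\tX\arrow{l}[swap]{q}\arrow{r}{p}&X^n.
\end{tikzcd}\]
Its closed points are pairs $(Z,x)$, where $x=(x_1,\ldots,x_n)$ is an ordering of the cycle of $Z$.
The map $q$ is the quotient by $S_n$, because $\tX/S_n\to H$ is a finite bijection from a reduced scheme to a normal variety.

For a finite $S_n$-invariant morphism $f$, we write $f_\ast^{S_n}$ for the invariant part of the pushforward of an equivariant sheaf.
It is a direct summand of $f_\ast$, and it commutes with arbitrary base change.
\begin{definition}\label{def:kernel}
    Let $R=\tX\times_{C^n}\tX$, with the diagonal action of $S_n$.
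    We write its points as $((Z,x),(Z',y))$ and put $c_i=\pi(x_i)=\pi(y_i)$.
    Let $r:R\to H\times_BH$ be the finite morphism induced by $q\times q$.
    Set
    \[\cQ=\bigotimes_{i=1}^n\cP(x_i,y_i),\qquad\cP_n=r_\ast^{S_n}\cQ,\]
    where the tensor product is underived and is linearized by permuting its factors.
\end{definition}
We use the following known results, in this section only.
\begin{theorem}\label{thm:inputs}
    For a smooth projective surface $X$, the following hold.
    \begin{enumerate}
        \item \textup{(\cite{briancon})} The subschemes of length $m$ supported at a given point form a variety of dimension $m-1$.
        \item \textup{(\cite{haiman})} The scheme $\tX$ is irreducible and Cohen-Macaulay. In particular, $q$ is flat.
        \item \textup{(\cite{bkr,haiman}, \cite[\S2]{krug})} The functors $\BKR=\mathbf Rp_\ast q^\ast$ and $\BKR^\top=q_\ast^{S_n}\mathbf Lp^\ast$ are equivalences between $D^b\Coh(H)$ and $D^b\Coh_{S_n}(X^n)$.
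        \item \textup{(\cite[Lemma 5]{ploog})} If $\cP$ is the kernel of an autoequivalence $\cF$ of $D^b\Coh(X)$, then $\cP^{\boxtimes n}$, linearized by permutation for the diagonal action on $X^n\times X^n$, is the kernel of an autoequivalence $\cF^{\boxtimes n}$ of $D^b\Coh_{S_n}(X^n)$.
    \end{enumerate}
\end{theorem}
\begin{lemma}\label{lem:dimension}
    The map $\pi^{[n]}$ is flat of relative dimension $n$.
    Hence $H\times_BH$ is irreducible of dimension $3n$, and $\dim R\le 3n$.
\end{lemma}
\begin{proof}
    Over a given divisor, the cycles with exactly $k$ distinct points form a family of dimension at most $k$, since each point moves in a fiber of $\pi$.
    By Theorem \ref{thm:inputs}(1), the subschemes with a given such cycle form a family of dimension $n-k$.
    So the fibers of $\pi^{[n]}$ have dimension at most $n$, and flatness follows because $H$ and $B$ are smooth.
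    Then $H\times_BH$ is flat over $B$ with irreducible general fiber, and $R$ is finite over it.
\end{proof}
We identify a sheaf on a fiber product with its pushforward to the absolute product.
\begin{lemma}\label{lem:acyclic}
    On $\tX\times\tX$ we have $\mathbf L(p\times p)^\ast\cP^{\boxtimes n}=\cQ$, and this sheaf has depth at least $3n$ at every closed point.
\end{lemma}
\begin{proof}
    The underived pullback is $\cQ$, together with its linearization, so we may ignore the group.
    Having depth $3$, the sheaf $\cP$ has a two-term locally free resolution on $X\times X$.
    The $n$-th outer power of this resolution resolves $\cP^{\boxtimes n}$.
    The derived pullback is thus represented by a complex $K$ of vector bundles in degrees $[-n,0]$, which is exact away from $R$.

    Suppose that $K$ has cohomology in negative degrees, and localize at a generic point of the support of $\bigoplus_{j<0}\mathcal H^j(K)$.
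    This cohomology then has finite length and is nonzero.
    The local ring has depth at least $n$, because $R$ has codimension at least $n$ in the Cohen-Macaulay variety $\tX\times\tX$.
    But the acyclicity lemma \cite[Lemme I.1.8]{ps} says that, over a local ring of depth at least $n$, a complex of finite free modules in degrees $[-n,0]$ whose negative cohomology has finite length is exact in negative degrees.
    This is a contradiction.

    So $K$ is a resolution of $\cQ$, and the Auslander-Buchsbaum formula bounds the depth below by $4n-n$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:dual}]
    A lower bound on depth passes to finite pushforwards and to direct summands.
    By the two preceding lemmas, $\cP_n$ is therefore maximal Cohen-Macaulay.
    It is symmetric because exchanging the factors of $R$ commutes with $S_n$ and preserves the equivariant sheaf $\cQ$.

    For $A\in D^b\Coh(H)$, base change for the flat projections and the projection formula give
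    \begin{align*}
        \BKR^\top\cF^{\boxtimes n}\BKR(A)&\cong q_\ast^{S_n}\mathbf R\pr_{2\ast}\big(\pr_1^\ast q^\ast A\otimes^{\mathbf L}\mathbf L(p\times p)^\ast\cP^{\boxtimes n}\big)\\
        &\cong\mathbf R\pr_{2\ast}\big(\pr_1^\ast A\otimes^{\mathbf L}(q\times q)_\ast^{S_n}\cQ\big),
    \end{align*}
    where the second line uses Lemma \ref{lem:acyclic}.
    The last expression is the transform of $A$ with kernel $\cP_n$.
    This transform is thus an equivalence by Theorem \ref{thm:inputs}(3),(4).
\end{proof}
\begin{remark}\label{rem:flat}
    The sheaf $\cP_n^{\rm BKR}$ of \cite{bai} is defined as the kernel of $\BKR^\top\cF^{\boxtimes n}\BKR$, so it is isomorphic to $\cP_n$.
    Note also that $\cP_n$ is flat over each factor.
    Indeed, local coordinates on $H$ cut the dimension of $H\times_BH$ by $2n$, so they form a regular sequence on any maximal Cohen-Macaulay sheaf.
\end{remark}

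\section{Theorem of the square}\label{s:square}
Let $g$ and $c=(c_1,\ldots,c_n)$ be $T$-points of $G$ and $C^n$ over the same divisor $W$.
Then $W$ is the sum of the graphs of the $c_i$, so each $c_i$ is a section of $W\to T$.
Composing it with $g:W\to X^\circ$ gives a point $g(c_i)\in X^\circ(T)$ over $c_i$, which depends additively on $g$.
\begin{lemma}\label{lem:lift}
    Write $c_i=\pi(x_i)$ for $(Z,x)\in\tX$.
    \begin{enumerate}
        \item The formula
        \[g\cdot(Z,x)=\big(\mu(g,Z),\ g(c_1)+x_1,\ldots,g(c_n)+x_n\big)\]
        defines an action of $G$ on $\tX$ that lifts $\mu$, commutes with $S_n$, and preserves the map to $C^n$.
        \item The map $(g,c)\mapsto(g,\,g(c_1),\ldots,g(c_n))$ is an $S_n$-equivariant isomorphism $G\times_BC^n\to q^{-1}(G)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Both formulas define morphisms to $H\times X^n$.
    Their sources are reduced, since $G$ is smooth over $B$.
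    So we may check on closed points that they land in $\tX$.

    In (1), the automorphism $\tau_g$ takes the cycle $\sum[x_i]$ of $Z$ to the cycle of $\tau_g(Z)$, which is therefore $\sum[g(c_i)+x_i]$.
    The other claims are visible in the formula.

    In (2), the graph of $g$ has cycle $\sum[g(c_i)]$, and $g(c_i)$ is its only point over $c_i$.
    So the map lands in $q^{-1}(G)$, and the morphism $(g,x)\mapsto(g,c)$ is inverse to it on closed points.
    Both schemes are reduced, so the two morphisms are inverse.
\end{proof}
\begin{proposition}\label{prop:norm}
    The sheaf $\cP_n^\circ$ is a line bundle.
    On $G\times_B\tX$, with points $(g,(Z',y))$ and $c_i=\pi(y_i)$, its pullback is equivariantly isomorphic to
    \[\cL=\bigotimes_{i=1}^n\cP(g(c_i),y_i).\]
\end{proposition}
\begin{proof}
    By Lemma \ref{lem:lift}(2),
    \[r^{-1}(G\times_BH)=q^{-1}(G)\times_{C^n}\tX=G\times_B\tX.\]
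    Under this identification $r$ becomes the quotient map $\id\times q$, and $\cQ$ becomes $\cL$.
    Thus $\cP_n^\circ=(\id\times q)_\ast^{S_n}\cL$.
    Also, $\cL$ is a line bundle, since each $g(c_i)$ lies in $X^\circ$.

    It remains to show that $\cL$ has an invariant generator locally on the quotient, which we do as in Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{dn}.
    A permutation fixing a closed point only permutes indices with the same $y_i$, and hence the same $g(c_i)$.
    On the fiber of $\cL$ it therefore permutes equal factors in a tensor product of lines, so it acts trivially.
    It follows that $\cL$ has an invariant generator along each reduced orbit.
    Extend this section to an invariant affine neighborhood of the orbit and average it over $S_n$.
    The result generates $\cL$ on an invariant open set containing the orbit.
\end{proof}
Taking $g=s^{[n]}$ shows in particular that $\cP_n$ is trivial along $s^{[n]}\times_BH$.
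\begin{proof}[Proof of Theorem \ref{thm:square}]
    By Lemma \ref{lem:lift}(1), $G$ acts on $R$ through the first factor.
    Call this action $\tilde\mu$ and put $\rho=\id\times r$.
    Since $r$ is $G$-equivariant, the square
    \[\begin{tikzcd}
        G\times_BR\arrow{r}{\tilde\mu}\arrow{d}[swap]{\rho}&R\arrow{d}{r}\\
        G\times_BH\times_BH\arrow{r}{\mu\times\id}&H\times_BH
    \end{tikzcd}\]
    is Cartesian: the automorphisms $(g,z)\mapsto(g,g\cdot z)$ of the left column turn the horizontal maps into projections.

    Pull \eqref{eq:square1} back along $(g(c_i),x_i,y_i)$ for each $i$ and take the tensor product.
    On $G\times_BR$ we get
    \[\tilde\mu^\ast\cQ=\bigotimes_i\cP(g(c_i)+x_i,y_i)\cong\bigotimes_i\cP(g(c_i),y_i)\otimes\bigotimes_i\cP(x_i,y_i).\]
    This isomorphism is $S_n$-equivariant, because the same isomorphism \eqref{eq:square1} is used for every $i$.
    By Proposition \ref{prop:norm}, the right-hand side is $\rho^\ast\pr_{13}^\ast\cP_n^\circ\otimes\pr_R^\ast\cQ$.
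    Base change and the projection formula now give
    \[(\mu\times\id)^\ast\cP_n\cong\rho_\ast^{S_n}\tilde\mu^\ast\cQ\cong\pr_{13}^\ast\cP_n^\circ\otimes\rho_\ast^{S_n}\pr_R^\ast\cQ\cong\pr_{13}^\ast\cP_n^\circ\otimes\pr_{23}^\ast\cP_n.\qedhere\]
\end{proof}

\section{Tate-Shafarevich twists}\label{s:twists}
Given a cover $\{U_a\}$ of $B$ and a cocycle $\Sigma_{ab}\in G(U_{ab})$ on the overlaps, the Tate-Shafarevich twist of $H$ is obtained by regluing the $H_{U_a}$ through the action of the $\Sigma_{ab}$.
We use \'etale covers.
They can be refined by analytic open covers, which gives the analytic formulation in \cite{bai}.

Let $Y$ and $X$ be as in Theorem \ref{thm:twist}, and let $Y^\circ$ be the smooth locus of $Y\to C$.
For a $C$-scheme $W$ and $t\in Y^\circ(W)$, the Abel map
\[\psi_t:Y_W\to X_W,\qquad y\mapsto\mathcal I_y(t),\]
is an isomorphism \cite[\S8]{ak}.
In particular, $X$ is \'etale locally isomorphic to $Y$ over $C$, so the previous sections apply to it.
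For a second point $t'$, the composition $\psi_t\psi_{t'}^{-1}$ is translation by $\cO(t-t')\in X^\circ(W)$.
\begin{proof}[Proof of Theorem \ref{thm:twist}(1)]
    Lemma \ref{lem:fitting} and \eqref{eq:weil} did not use the section.
    So the functor $T\mapsto Y^\circ(W)$ is represented by an open subscheme of $Y^{[n]}$.
    It is smooth and surjective over $B$, because $Y^\circ\to C$ is smooth and surjective.
    Choose sections $t_a$ of it over an \'etale cover $\{U_a\}$ of $B$.

    By Lemma \ref{lem:fitting}, $Z\mapsto\psi_{t_a}(Z)$ is an isomorphism $\psi_a:Y^{[n]}_{U_a}\to H_{U_a}$.
    By the definition of $\mu$, the transition map $\psi_a\psi_b^{-1}$ is the action of $\Sigma_{ab}=\cO(t_a-t_b)\in G(U_{ab})$, and these elements form a cocycle.
\end{proof}
For the second part we use C\u ald\u araru's form of the criterion of Bondal-Orlov and Bridgeland.
\begin{theorem}[{\cite[Theorem 3.2.1]{caldararu}}]\label{thm:criterion}
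    Let $M,N$ be smooth projective varieties and $\beta\in\operatorname{Br}(M)$.
    An integral functor $F:D^b\Coh(M,\beta)\to D^b\Coh(N)$ is an equivalence if and only if, for all closed points $m,m'\in M$,
    \begin{enumerate}
        \item $\operatorname{End}(F\cO_m)=\mathbb C$ and $F\cO_m\otimes\omega_N\cong F\cO_m$, and
        \item $\operatorname{Ext}^i(F\cO_m,F\cO_{m'})=0$ unless $m=m'$ and $0\le i\le\dim M$.
    \end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:twist}(2)]
    The coherent $\cO_H$-algebra $\pr_{2\ast}\underline{\operatorname{End}}(\cP_n)$ is torsion-free by Remark \ref{rem:flat}.
    It is generically $\cO_H$, since $\cP_n$ is a line bundle on the abelian varieties of Remark \ref{rem:generic}.
    As $H$ is normal, it equals $\cO_H$.

    Put $\cK_a=(\psi_a\times\id)^\ast\cP_n$, a sheaf on $(Y^{[n]}\times_BH)_{U_a}$.
    Restricting Theorem \ref{thm:square} to the section $\Sigma_{ab}$ shows that $\cK_a$ and $\cK_b$ differ by a line bundle pulled back from $H_{U_{ab}}$.
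    Hence $L_{ab}=\pr_{2\ast}\underline{\operatorname{Hom}}(\cK_b,\cK_a)$ is a line bundle, and composition and evaluation are isomorphisms
    \[L_{ab}\otimes L_{bc}\to L_{ac},\qquad\pr_2^\ast L_{ab}\otimes\cK_b\to\cK_a.\]
    They are associative because composition is.
    So they define a $\mathbb G_m$-gerbe on $H$, with class $\alpha$, and a $(1\boxtimes\alpha)$-twisted sheaf $\cK$ gluing the $\cK_a$.
    Here $\alpha$ is a Brauer class, since the Brauer group of a smooth projective variety is its second \'etale cohomology group with coefficients in $\mathbb G_m$ \cite[Chapters 3--4]{cts}.

    Let $F:D^b\Coh(H,\alpha^{-1})\to D^b\Coh(Y^{[n]})$ be the functor with kernel $\cK$.
    For $m\in H$, the sheaf $F\cO_m$ is supported on the fiber over $\pi^{[n]}(m)$.
    Sheaves on different fibers are orthogonal, so the conditions of Theorem \ref{thm:criterion} only involve the formal neighborhood of one fiber at a time.
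    There some $\psi_a$ identifies them with the same conditions for $\cP_n$, which hold by Theorem \ref{thm:dual}.
    So $F$ is an equivalence.

    By Grothendieck duality, the functor with kernel $\cK$ in the other direction is $A\mapsto F^{-1}(A^\vee)^\vee$, where $\vee$ is the derived dual.
    It is therefore an equivalence $D^b\Coh(Y^{[n]})\to D^b\Coh(H,\alpha)$.
\end{proof}

\end{document}
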